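# Static origin of the low-frequency peak of oscillating electric dipoles

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of randomly placed anharmonic dipoles with $1/r^3$ coupling show a low-frequency peak that grows with concentration. This peak has been proposed as a signature of collective motion driven by electrodynamic interactions. We derive the spectrum analytically, keeping the anharmonicity, the thermal noise and the pump. For a dilute solution we prove, uniformly in the number of molecules, that it is close to the spectrum of independent molecules in the static field of the permanent dipoles. This gives a limit formula in which the interaction enters through a single field width $\Gamma$. In that limit the peak survives removal of the electrodynamic coupling and disappears when the static field is screened. Without pump and at weak damping, its weight grows as $\Gamma$ and eventually decays as $\Gamma^{-5/3}$. We also give an absorption signature that static fields cannot imitate, with an exact linear law in the concentration.

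## I. INTRODUCTION

Fröhlich suggested that vibrating biomolecules could recognize each other through resonant electrodynamic forces [1,2]. Such forces are attractive candidates because the ions of the cytoplasm screen static fields but not terahertz fields. An experimental test must therefore distinguish the two kinds of field.

Olmi, Gori, Donato and Pettini [3] simulated noisy, pumped, dipole-coupled oscillators and computed the power spectrum of the time derivative of a global variable $P$. Without coupling they found one peak, at frequency $0.488$. With coupling a second peak grew at $0.263$, at the expense of the first. They attributed it to collective motion and proposed to look for it by varying the concentration. Experiments have since reported pump-induced terahertz absorption lines [4] and concentration-dependent shifts of such lines [5,6]. Those works concern absorption. To our knowledge the spectrum of $P$ has not been derived, and its interpretation has not been tested.

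Here we derive this spectrum and find a different origin for the peak. The main step is to compare the interacting system with independent molecules. A law of large numbers is not enough, because the spectrum measures fluctuations of relative size $N^{-1/2}$. Moreover, the $1/r^3$ coupling is not absolutely summable and the quartic force is not Lipschitz. Theorem 1 gives the comparison with an error independent of $N$.

Several ingredients are known. Static fields activate forbidden lines [7], and the field of dilute random dipoles is Lorentzian [8,9]. Response sum rules hold out of equilibrium [10], and two polarizable bodies have split in-phase and antiphase resonances [11]. Our proof uses Onsager's replacement of point sources by balls [12], and a time-dependent Lebesgue exponent as in the theory of hypercontractivity [13].

Section II defines the model. Section III gives exact statements for the finite systems of Ref. [3]. Section IV presents the spectrum, the law of the peak and the alternative signature. Section V discusses their scope, and the appendices contain the longer proofs.

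## II. THE MODEL

### A. Equations of motion

Molecule $i$ has a fixed position $\mathbf R_i$, a fixed axis $\mathbf e_i$ and a dipole length $x_i=x_0+u_i$. With $v_i=\dot u_i$, the dimensionless equations of Ref. [3] are

$$
\dot v_i=-V'(u_i)+h_i+(Gu)_i-\gamma v_i+f_i(t)+\sqrt{2\gamma T}\,\xi_i(t),
\qquad V(u)=\frac{u^2}{2}+\frac{gu^4}{4}. \tag{1}
$$

Here $g,\gamma,T>0$ and the $\xi_i$ are independent white noises. The pump is $f_i(t)=f(t+t_i)$, where $f$ is continuous and periodic and the offsets $t_i$ are independent and identically distributed. The interaction is given by $G_{ii}=0$ and

$$
G_{ij}=\frac{K\zeta_{ij}}{R_{ij}^3},\qquad
\zeta_{ij}=3(\mathbf e_i\cdot\hat{\mathbf R}_{ij})(\mathbf e_j\cdot\hat{\mathbf R}_{ij})-\mathbf e_i\cdot\mathbf e_j,\qquad
h_i=x_0\sum_jG_{ij}. \tag{2}
$$

The term $Gu$ is the electrodynamic force, and $h_i$ is the static field of the permanent dipoles. Ref. [3] assumes that static fields are screened, but its coupling acts on $x_j$ rather than on $x_j-x_0$, so its equations retain $h_i$. We call the case $h=0$ the *screened model*.

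The potential energy is $U=\sum_iV(u_i)-h\cdot u-\frac12u\cdot Gu$. The symbols $\mathbb E$, Var and Cov refer to the noise and the initial data, at fixed positions, axes and offsets.

### B. The observable

The angular factors in the definition of $P$ in Ref. [3] add up to one, so that

$$P=\Big(\sum_iu_i^2\Big)^{1/2}.$$

For a record of duration $\tau$, take a smooth real window $\chi$ supported in $[0,\tau]$, with $\int\chi^2=1$. The power spectrum, with the coherent response to the pump subtracted, is

$$
S(\omega)=\operatorname{Var}\int\chi(t)e^{i\omega t}\dot P(t)\,dt. \tag{3}
$$

### C. Disorder and parameters

Positions are independent and uniform in a cube, at concentration $\rho$, and axes are independent and isotropic. The angular mean of $|\zeta|$ is

$$
\bar\zeta=\frac12\int_0^1\sqrt{1+3c^2}\,dc=\frac12+\frac{\ln(2+\sqrt3)}{4\sqrt3}.
$$

We set

$$
\Gamma=\frac{2\pi^2}{3}\bar\zeta\,K\rho x_0\simeq4.54\,K\rho x_0 . \tag{4}
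$$

The spectra of Ref. [3] use $N=50$, $x_0=5$, $g\simeq1.384$, $\gamma=0.105$ and noise amplitude $0.46$, which gives $T\simeq1.008$. There $K\rho$ equals $2.3\times10^{-3}$ times a multiplier between 1 and 50.

## III. SYNCHRONIZATION AND ONSET OF THE SIGNAL IN FINITE SYSTEMS

In this section $N$ is fixed and molecules may be arbitrarily close. The system starts in its Gibbs state, and the pump is switched on at $t=0$.

### A. A bound on collective motion

**Proposition 1.** Let $n(u)$ be any unit vector in $\mathbb R^N$, and put $F^2=\tau^{-1}\int_0^\tau\sum_if_i^2\,dt$. For all $G$, $h$ and $\tau$,

$$
\left|\Big(\frac1\tau\int_0^\tau\mathbb E(n\cdot v)^2\,dt\Big)^{1/2}-\sqrt T\right|\le\frac F\gamma . \tag{5}
$$

*Proof.* Let $p$ be the density at time $t$ relative to the Gibbs measure. Put $H=\mathbb E\ln p$ and $I=\mathbb E|\nabla_v\ln p|^2$. The Fokker–Planck equation gives

$$\dot H=-\gamma TI+\mathbb E\sum_if_i\,\partial_{v_i}\ln p .$$

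Since $H(\tau)\ge0=H(0)$, the time average $\bar I$ satisfies $T\bar I^{1/2}\le F/\gamma$. Gaussian integration by parts gives

$$\mathbb E(n\cdot v)^2-T=T\,\mathbb E[(n\cdot v)(n\cdot\nabla_v\ln p)].$$

If $w^2$ is the time average of $\mathbb E(n\cdot v)^2$, it follows that $|w^2-T|\le wF/\gamma$. This implies (5). ∎

The excess velocity of a collective coordinate is thus bounded by what the pump could sustain at perfect resonance, whatever the coupling. The choice $n=u/|u|$ gives $n\cdot v=\dot P$. Without pump, $\mathbb E\dot P^2=T$ exactly, so one peak can grow only at the expense of the rest of the spectrum.

### B. Weak coupling

**Proposition 2.** Let $S_0$ be the spectrum at $K=0$.

(a) Without pump, a fixed sample has

$$
S=S_0+s_1(\omega)\sum_ih_i^2+s_2(\omega)\sum_{i<j}G_{ij}^2+O(K^3),
$$

where $s_1$ and $s_2$ depend neither on $x_0$ nor on the sample.

(b) With any pump, average all spectra over the offsets. Let $S_2(j)$ be the spectrum when the only nonzero coupling is $G_{12}=G_{21}=j$. As $K\rho\to0$, the average over samples is

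$$
\overline S=S_0+\frac\pi3\bar\zeta\,(N-1)K\rho\int_0^\infty\big[S_2(j)+S_2(-j)-2S_0\big]\frac{dj}{j^2}+o(K\rho). \tag{6}
$$

*Proof.* The Gibbs and Girsanov formulas give the density of the path law relative to that at $G=0$, $h=0$. Up to normalization, it is the exponential of a polynomial in $(G,h)$. At $G=0$, $h=0$, the variable $\sup_{t\le\tau}|u|^2$ has all exponential moments (Appendix B, step 1). Hence $S$ is smooth in $(G,h)$.

For $f=0$, $S$ is invariant under permutations, and under changing the sign of $h_i$ together with row and column $i$ of $G$. The only invariant terms of degree one or two are those in (a).

For (b), Proposition 1 bounds $S$ uniformly in $G$. Subtract from $S-S_0$ the contribution $S_2(G_\alpha)-S_0$ of each pair $\alpha$. The remainder is bounded, and it vanishes when only one $G_\alpha$ is nonzero. If all $|G_\alpha|\le M$, it is therefore at most $C_M\sum_{\alpha\ne\beta}|G_\alpha G_\beta|$.

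Given the position and axis of one member of a pair, $G_\alpha$ has a symmetric density bounded by $2\pi\bar\zeta K\rho/(3Nj^2)$. The density is asymptotic to this bound as $K\rho\to0$. Two pairs that share a molecule are independent given that molecule. The mean remainder is thus at most $C_M(K\rho\ln K\rho)^2+CK\rho/M$, which is $o(K\rho)$ because $M$ is arbitrary. Dominated convergence for the $N(N-1)/2$ pair terms gives (6). ∎

For the ensemble of Ref. [3], the signal at first order in the concentration therefore comes entirely from isolated pairs. In (a), the static term carries a factor $x_0^2$ that the electrodynamic term lacks.

## IV. ANALYTICAL RESULTS

### A. Comparison with independent molecules

To let $N$ grow we give the molecules a diameter $a>0$. We draw $N_0$ points as in Sec. II C and erase those that have a neighbor closer than $a$. Let $N$ be the number that remain, and put

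$$\phi=\rho a^3,\qquad \varepsilon=K/a^3 .$$

The contact coupling $\varepsilon$ need not be small, so close pairs may be strongly coupled and bistable.

Let $m$ be a minimizer of $U$, and put $b_i=V'(m_i)=h_i+(Gm)_i$. The *control system* $u^0$ is obtained from (1) by replacing $h_i+(Gu)_i$ with the constant $b_i$. Its molecules are independent.

Both systems receive the same noise, pump and initial data. The initial data are independent across molecules, with densities proportional to $\exp\{-[v^2/2+V(u)-b_iu]/T\}$. A superscript 0 marks quantities of the control system.

**Theorem 1.** Fix $g,\gamma,T,f,\tau,\chi$ and upper bounds on $\varepsilon$ and $\Gamma$. For every $\eta>0$ there are $C$ and $\phi_*>0$ with the following property. For all $\phi\le\phi_*$ and all $N_0$, outside a set of samples of probability $\eta$,

$$
\sup_{t\le\tau}\sqrt{\operatorname{Var}[P(t)-P^0(t)]}\le C\varepsilon\phi^{1/7},
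\qquad
|S(\omega)-S^0(\omega)|\le C(1+\omega^2)\,\varepsilon\phi^{1/7}. \tag{7}
$$

The proof is in Appendices A and B.

### B. The spectrum

Let $u(t)$ now denote a single pumped molecule in a constant field $b$, prepared as above. Let $\langle\!\langle\cdot\rangle\!\rangle$ be the average over its pump offset and over $b$ with density $\Gamma/[\pi(b^2+\Gamma^2)]$. For $\Gamma=0$ we set $b=0$.

**Theorem 2.** Let $N_0\to\infty$ and $\phi\to0$ at any relative rate, with $\varepsilon$ bounded and with $\Gamma$ tending to a finite limit. Then, in probability,

$$
\operatorname{Cov}[P(t),P(s)]\longrightarrow
\frac{\langle\!\langle\operatorname{Cov}[u(t)^2,u(s)^2]\rangle\!\rangle}
{4\sqrt{\langle\!\langle\mathbb E u(t)^2\rangle\!\rangle\,\langle\!\langle\mathbb E u(s)^2\rangle\!\rangle}}, \tag{8}
$$

and $S(\omega)$ converges to the corresponding spectrum. Without pump this spectrum is

$$
S_\Gamma(\omega)=\frac{\big\langle\!\big\langle\operatorname{Var}\int\chi(t)e^{i\omega t}u(t)v(t)\,dt\big\rangle\!\big\rangle}{\langle\!\langle\mathbb Eu^2\rangle\!\rangle}. \tag{9}
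$$

The proof is in Appendix C. The control system has the same limit, so the electrodynamic force contributes nothing to (8). The screened model has $\Gamma=0$, so its limiting spectrum is that of uncoupled molecules.

### C. Weight of the low-frequency peak

A field displaces a molecule to $m=m(b)$, where $V'(m)=b$. Writing $u=m+y$ gives $u^2=m^2+2my+y^2$. At zero field $u^2$ contains only even harmonics of the vibration. The term $2my$ adds the fundamental.

Weak damping makes this separation sharp. Without pump, (9) is the windowed form of a stationary spectrum of total power $T$. As $\gamma\to0$ at fixed $T$, its correlation function tends to that of frictionless motion with canonical initial data. Let $W(\Gamma)$ be the fraction of the limiting power that lies in $|\omega|<2$.

On an orbit of frequency $\Omega$, write $u^2=c_0+\sum_{n\ge1}c_n\cos n\Omega t$. With $\langle\cdot\rangle_b$ the canonical average in the field $b$, define

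$$J(b)=\tfrac18\big\langle\Omega^2c_1^2\,\mathbf 1_{\Omega<2}\big\rangle_b .$$

**Corollary.** One has $W(0)=0$, and $W(\Gamma)=\langle\!\langle J\rangle\!\rangle/(T\langle\!\langle\mathbb Eu^2\rangle\!\rangle)>0$ for $\Gamma>0$. Moreover,

$$
W\sim\frac{\Gamma}{\pi T\langle u^2\rangle_0}\int\frac{J(b)}{b^2}\,db\quad(\Gamma\to0),
\qquad
W\sim\frac{g^{2/3}}{2\pi T\,\Gamma^{5/3}}\int J(b)\,db\quad(\Gamma\to\infty). \tag{10}
$$

Both integrals are finite and positive.

*Proof.* The velocity obeys $\ddot v+V''(u)v=0$ with $V''\ge1$, so Sturm comparison gives $\Omega\ge1$. Only the first harmonic of $uv$ can therefore lie in $|\omega|<2$, and its power is $\Omega^2c_1^2/8$. At $b=0$, symmetry gives $c_1=0$.

Measure the energy $E$ and the turning points $y_\pm$ from the minimum. Convexity bounds the half period by $\sqrt2\,(y_++|y_-|)/\sqrt E$. The bounds (B1) then give $\Omega\ge c\max(\sqrt{1+3gm^2},E^{1/4})$. Hence $\Omega<2$ confines both $b$ and the amplitude to a bounded set.

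On that set $c_1$ is smooth in $b$ and in the amplitude, and it vanishes at $b=0$. Thus $J$ has compact support and $J=O(b^2)$. For small $b\ne0$ and small amplitude $\alpha$, we have $\Omega<2$ and $c_1=2m\alpha+O(\alpha^2)$, so $J(b)>0$.

Dominated convergence now gives (10). For large $\Gamma$ we use $\langle u^2\rangle_b\sim|b/g|^{2/3}$ and $\langle\!\langle|b|^{2/3}\rangle\!\rangle=2\Gamma^{2/3}$. ∎

The new peak therefore grows linearly with concentration, reaches a maximum and then fades.

As a consistency check, consider the mean square frequencies of $v$ and $uv$ for one frictionless molecule at $b=0$. Integration by parts gives

$$\omega_1^2=1+3g\langle u^2\rangle_0,\qquad \omega_2^2=\frac{6T}{\langle u^2\rangle_0}-2 .$$

The parameters of Sec. II C give $\langle u^2\rangle_0\simeq0.42$, hence $\omega_1/2\pi\simeq0.26$ and $\omega_2/2\pi\simeq0.56$. The first value agrees with the peak called collective in Ref. [3], at $0.263\pm0.013$. The second is 15% above the maximum reported for the uncoupled line. The check is only approximate, since the root mean square frequency of a broad line differs from its maximum.

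### D. A signature that static fields cannot imitate

Take two droplets $\mathcal D_1$ and $\mathcal D_2$, and probe them along a unit vector $\mathbf E$, either in phase or in antiphase. The probe couples to $c^\pm\cdot u$, where $c_i^\pm=\mathbf e_i\cdot\mathbf E$ in $\mathcal D_1$ and $c_i^\pm=\pm\mathbf e_i\cdot\mathbf E$ in $\mathcal D_2$.

Start from either initial state used above. Let $\mathcal R_\pm(t)$ be the mean linear response of $c^\pm\cdot v/|c^\pm|^2$ at delay $t$ after a velocity kick along $c^\pm$. The absorption spectra, normalized to unit area, are

$$\mathcal A_\pm(\omega)=\frac2\pi\int_0^\infty w(t)\mathcal R_\pm(t)\cos\omega t\,dt .$$

The function $w$ sets the resolution. It is smooth, even and compactly supported, with $w(0)=1$.

**Theorem 3.** Without the electrodynamic force, $\mathcal A_+=\mathcal A_-$ at every frequency, for any static fields. With it,

$$
\int_0^\infty\omega^2(\mathcal A_--\mathcal A_+)\,d\omega=\frac4{|c^+|^2}\sum_{i\in\mathcal D_1}\sum_{j\in\mathcal D_2}c_i^+G_{ij}c_j^+ \tag{11}
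$$

for all $N,K,g,\gamma,T,h,f,w$ and any time of the kick.

Suppose the droplets are spheres of radius $R$, randomly filled at concentration $\rho$. Let their centers be at distance $L>2R$, on a line making an angle $\vartheta$ with $\mathbf E$. Then the right side of (11) equals

$$
\frac{8\pi}9K\rho\Big(\frac RL\Big)^3\big[3\cos^2\vartheta-1+O(N^{-1/2})\big], \tag{12}
$$

where the error is in probability.

*Proof.* Without $Gu$ the response matrix is diagonal, and $(c_i^+)^2=(c_i^-)^2$. In general the perturbation obeys

$$\delta\ddot u=-\gamma\,\delta\dot u-(\operatorname{diag}V''-G)\,\delta u,\qquad \delta u(0)=0,\quad\delta\dot u(0)=c^\pm .$$

The estimates of Appendix B at fixed $N$ allow three derivatives under the expectation. We find $\mathcal R_\pm(0)=1$, $\mathcal R_\pm'(0)=-\gamma$ and

$$
\mathcal R_\pm''(0)=\gamma^2+\frac{c^\pm\cdot Gc^\pm-\sum_i(c_i^\pm)^2\,\mathbb EV''(u_i)}{|c^\pm|^2}.
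$$

All state-dependent terms cancel in the difference. The even extension of $w(\mathcal R_--\mathcal R_+)$ has a Lipschitz, compactly supported second derivative. Fourier inversion at $t=0$ gives (11).

For (12), the averages over axes give $1/9$ in the double sum and $N/3$ for $|c^+|^2$. The dipole kernel is harmonic, so its mean over the two balls is its value between their centers. It is also bounded there, so the fluctuations of the normalized sums are $O(N^{-1/2})$. ∎

## V. DISCUSSION

In the dilute limit, the peak of Ref. [3] is the ordinary vibration of single molecules, made visible in $P$ by the static field of their neighbors. It depends on $K$, $\rho$ and $x_0$ only through their product, and screening removes it. Replacing $x_j$ by $x_j-x_0$ in the simulated coupling would test this at the original parameters. Equation (12) provides instead a signal that measures the electrodynamic coupling in the screened model too, without knowledge of the temperature, the anharmonicity or the pump.

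Theorems 1 and 2 have definite limits. They require a nonzero molecular diameter and independent initial data. They hold for any fixed record length, but not uniformly in that length. At fixed $K$ and $a$, a nonzero limiting $\Gamma$ means $x_0\to\infty$, that is, a permanent dipole much larger than the oscillating one.

The constants are not optimized, so (7) gives no numerical error bar at $N=50$, $x_0=5$. At those values the rigorous statements are Propositions 1 and 2 and Theorem 3. We have not derived the exponent $0.75$ fitted to the peak height in Ref. [3]. Our results also do not decide the origin of the shifts measured in Refs. [5,6].

## APPENDIX A: ESTIMATES ON THE DIPOLAR COUPLING

Write $\|z\|_q=(N^{-1}\sum_i\mathbb E|z_i|^q)^{1/q}$, and let $q'$ be the conjugate exponent. For $\ell>0$, let $N_i$ count the centers at distance less than $\ell$ from $\mathbf R_i$, including $i$. Put $A_i=\sum_{0<R_{ij}<\ell}K/R_{ij}^3$.

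**Lemma.** If $2\le q\le p$ and $1/s=1/q-1/p$, then

$$
\|Gz\|_q\le C\big(\|A\|_s+qK\ell^{-3}\|(N_i)\|_s\big)\|z\|_p . \tag{A1}
$$

*Proof.* By Jensen's inequality it suffices to treat deterministic $z$. Let $B_j$ be the ball of diameter $\ell$ centered at $\mathbf R_j$, with volume $\upsilon$. Put $\mathbf p_z=\upsilon^{-1}\sum_jz_j\mathbf e_j\mathbf 1_{B_j}$.

Let $\Pi$ be the Fourier multiplier $\mathbf k\mathbf k^{\mathsf T}/|\mathbf k|^2$. Its norm on $L^r(\mathbb R^3)$ is at most $Cr$ for $r\ge2$, by the Calderón–Zygmund theorem [14]. Define $G^\ell$ by

$$w\cdot G^\ell z=-4\pi K\int\mathbf p_w\cdot\Pi\mathbf p_z .$$

Disjoint uniformly polarized balls interact as point dipoles, so $G^\ell_{ij}=G_{ij}$ when $R_{ij}\ge\ell$. Also $|G^\ell_{ij}|\le4\pi K/\upsilon$ for all $i,j$.

Each point of $B_j$ lies in at most $N_j$ balls, so $\int|\mathbf p_z|^r\le\sum_j|z_j|^r(N_j/\upsilon)^{r-1}$. Take $D_j=KN_j/\upsilon$ and $r=q(1+1/s)$. Hölder's inequality gives

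$$
N^{-1}|w\cdot G^\ell z|\le Cr\|wD^{1/r}\|_{r'}\|zD^{1/r'}\|_r\le Cq\|D\|_s\|w\|_{q'}\|z\|_p .
$$

The symmetric matrix $G-G^\ell$ has absolute row sums at most $a_i=2A_i+4\pi D_i$. With $r=p(1-1/s)$,

$$
N^{-1}|w\cdot(G-G^\ell)z|\le\|wa^{1/r'}\|_{r'}\|za^{1/r}\|_r\le\|a\|_s\|w\|_{q'}\|z\|_p .
$$

Duality completes the proof. ∎

We now average over samples, taking $\ell^3=s/\rho$ for each integer $s\ge2$. Sums of nonnegative terms over the neighbors of a molecule have moments bounded by those of the corresponding Poisson sums. If such a sum $\Sigma$ has terms at most $B$ and mean $\mu$, then $\overline{e^{\Sigma/B}}\le e^{(e-1)\mu/B}$. Hence $\overline{\Sigma^s}\le[C(sB+\mu)]^s$. We need four consequences of these facts.

1. The counts satisfy $\overline{N_i^s}\le(Cs)^s$.

2. By packing, neighbors within $as^{1/3}$ contribute at most $C\varepsilon\ln(2s)$ to $A_i$. The other terms are at most $\varepsilon/s$, with total mean at most $C\varepsilon\phi\ln(1/\phi)$. Therefore $\overline{A_i^s}\le(C\varepsilon\sqrt s)^s$.

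3. For $s=7$, the Poisson sum over $a\le R_{ij}<\ell$ has mean at most $C\varepsilon\phi\ln(7/\phi)$. Its cumulants of order $k=2,\dots,7$ are at most $C\varepsilon^k\phi$. Therefore $\overline{A_i^7}\le C\varepsilon^7\phi$.

4. For $0<\alpha<1$, one has $\overline{|h_i|^\alpha}\le C_\alpha$. Indeed, the $\alpha$th powers of the terms within distance $\rho^{-1/3}$ have mean sum at most $C_\alpha\Gamma^\alpha$. Given the positions and $\mathbf e_i$, the other terms are independent and symmetric, and their mean total variance is at most $C\Gamma^2$.

Moreover $N\ge N_0/2$ except with probability $O(\phi)$. Apply Markov's inequality to the site averages, enlarging the $s$th-moment bounds by a factor $M^s$. The failure probabilities sum to $O(M^{-2})$. Outside a set of probability $\eta$, (A1) therefore gives

$$
\|Gz\|_q\le C(\varepsilon\sqrt q+K\rho q)\|z\|_{2q}\qquad(q=2,3,\dots), \tag{A2}
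$$

$$
\|Gz\|_q\le C\varepsilon\phi^{1/7}\|z\|_p\qquad(q\ge2,\ 1/q-1/p\ge1/7). \tag{A3}
$$

The choice $\ell=a$ gives, for every sample,

$$
\|Gz\|_q\le Cq\varepsilon\|z\|_q\qquad(q\ge2). \tag{A4}
$$

From now on, set

$$\delta=\frac1{210},\qquad \frac1{p_1}=\frac13+\delta,\qquad \frac1{p_2}=\frac13+2\delta,\qquad \frac1{p_3}=\frac17+2\delta .$$

Then $1/p_2+1/p_3=1/2-\delta$. By item 4 we may also assume $\||h|^{1/3}\|_{p_1}\le C$. The inequality $g|m_i|^3\le|h_i|+|(Gm)_i|$ and (A4) give $\|m\|_{p_1}\le C+C\|m\|_{p_1}^{1/3}$. Together with (A3), this yields

$$
\|m\|_{p_1}\le C,\qquad \|b-h\|_2\le C\varepsilon\phi^{1/7}. \tag{A5}
$$

## APPENDIX B: PROOF OF THEOREM 1

Fix a sample that satisfies (A2)–(A5). Put $y=u-m$, $\omega_i^2=1+3gm_i^2$ and

$$\Phi_i(y)=V(m_i+y)-V(m_i)-b_iy=\tfrac12\omega_i^2y^2+gm_iy^3+\tfrac14gy^4 .$$

Completing squares gives

$$
\Phi_i(y)\ge\omega_i^2y^2/6,\qquad\Phi_i(y)\ge gy^4/12 . \tag{B1}
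$$

The force is $-\Phi_i'(y_i)+\theta(Gy)_i$, with $\theta=1$ for the true system and $\theta=0$ for the control.

**Step 1: amplitudes.** Let $X_i=(1+v_i^2/2+\Phi_i)^{1/2}$. Itô's formula gives

$$dX_i\le\big(\theta|(Gy)_i|+|f_i|+\gamma T\big)dt+dM_i ,$$

where $M_i$ is a martingale with quadratic variation at most $2\gamma Tt$.

Convexity gives $\Phi_i(2y)\ge2\Phi_i(y)$, so $\int e^{-\Phi_i/2T}\le2\int e^{-\Phi_i/T}$. Hence $X_i(0)$ has Gaussian tails, uniformly in $m_i$. The same is true of $\sup_{t\le\tau}|M_i|$.

Let $Y_i=\sup_{t\le\tau}|y_i|$. By (B1), $Y_i^2\le C\sup_tX_i$. At fixed $N$, taking the maximum over $i$ shows that the $q$th-moment norm of $\max_iY_i$ is $O(q^{1/4})$. This makes all quantities below finite. For a bound uniform in $N$, use (A2):

$$
\|Y\|_{2q}^2\le C\sqrt q+C(\varepsilon\sqrt q+K\rho q)\|Y\|_{2q}.
$$

Thus $\|Y\|_{2q}\le C(\sqrt q+K\rho q)$. Summing the exponential series gives

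$$
\|e^{\lambda Y}\|_1\le C_\lambda \tag{B2}
$$

for each fixed $\lambda$, provided $K\rho=\varepsilon\phi$ is small enough. Finitely many values of $\lambda$ are needed, and they determine $\phi_*$. Below, $Y_i$ is the larger of the amplitudes in the two systems.

**Step 2: a linear estimate.** Consider

$$
\ddot z_i+\gamma\dot z_i+k_i(t)z_i=\theta(Gz)_i+\psi_i(t), \tag{B3}
$$

where $k_i(t)$ is an average of values of $\Phi_i''$ on $[-Y_i,Y_i]$. Put

$$\Omega_i=\omega_i+Y_i,\qquad Z_i=(\Omega_i^2z_i^2+\dot z_i^2)^{1/2}.$$

Since $|k_i-\Omega_i^2|\le C\Omega_iY_i$, we have, path by path,

$$
Z_i(t)\le e^{CY_it}Z_i(0)+\int_0^te^{CY_i(t-s)}\big(\theta|(Gz)_i|+|\psi_i|\big)(s)\,ds . \tag{B4}
$$

Let $2\le q<p\le3$ with $1/q=1/p+\delta$, and define $1/q(t)=1/p+\delta t/\tau$. Hölder's inequality and (B2) give, for any $w$,

$$
\|e^{CY(t-s)}w\|_{q(t)}\le\|e^{C\tau Y/\delta}\|_1^{\delta(t-s)/\tau}\|w\|_{q(s)}\le C\|w\|_{q(s)} .
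$$

Insert this in (B4), use (A4), and apply Gronwall's inequality to $\|Z(t)\|_{q(t)}$. The result is

$$
\sup_t\|Z(t)\|_q\le C\big(\|Z(0)\|_p+\sup_t\|\psi(t)\|_p\big). \tag{B5}
$$

**Step 3: trajectories.** The difference $d=u-u^0$ solves (B3) with $\theta=0$, $\psi=Gy$ and zero initial data. By (B4), $|d_i|\le e^{C\tau Y_i}\int_0^\tau|(Gy)_i|\,dt$. Bound the exponential in the norm of exponent $1/\delta$. Bound $Gy$ by (A3), with $p=1/\delta$ and $1/q=1/7+\delta$. Writing $\kappa=\varepsilon\phi^{1/7}$, we obtain

$$
\sup_t\|d(t)\|_{p_3}\le C\kappa . \tag{B6}
$$

**Step 4: sensitivity to the noise.** Fix $t\le\tau$ and put $Q=P(t)^2$. On $[0,t]$ solve the adjoint equation

$$
\ddot z-\gamma\dot z+(\operatorname{diag}\Phi''(y)-\theta G)z=0,\qquad z(t)=0,\quad\dot z(t)=-2u(t).
$$

Integration by parts in the linearized dynamics gives

$$
\delta Q=z(0)\cdot\delta v(0)+[\gamma z(0)-\dot z(0)]\cdot\delta u(0)+\sqrt{2\gamma T}\int_0^tz\cdot\delta\xi\,ds . \tag{B7}
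$$

In reversed time, $z$ solves (B3) with $\psi=0$ and starting value $Z_i=2|u_i(t)|$. By (A5) and (B5), $\sup_s\|Z(s)\|_{p_2}\le C$ for both systems.

In reversed time, $z-z^0$ solves (B3) with $\theta=0$, $k_i=\Phi_i''(y_i^0)$ and

$$\psi_i=(Gz)_i-[\Phi_i''(y_i)-\Phi_i''(y_i^0)]z_i .$$

The last term is at most $C|d_i|Z_i$ in modulus. By (A3) and (B6), $\psi$ has norm at most $C\kappa$ at reciprocal exponent $1/2-\delta$. So does the starting value $2|d_i(t)|$. Then (B5) gives

$$\sup_s\big(\|z-z^0\|_2+\|\dot z-\dot z^0\|_2\big)\le C\kappa .$$

**Step 5: fluctuations.** The initial law is a product of densities whose potentials have second derivative at least $1/T$. Together with Wiener measure, it satisfies the dimension-free Poincaré inequality [15]

$$\|F-\mathbb EF\|_{L^r}\le C_r\|\nabla F\|_{L^r}\qquad(r\ge2).$$

Here $\nabla$ is the gradient in the initial data and the noise. For $Q$ it is given by (B7). Step 4 therefore yields, for both systems,

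$$
\|Q-\mathbb EQ\|_{L^{p_2}}\le C\sqrt N,\qquad\text{and}\qquad\sqrt{\operatorname{Var}(Q-Q^0)}\le C\kappa\sqrt N . \tag{B8}
$$

It remains to pass from $Q$ to $P$. Put $\bar P=\sqrt{\mathbb EQ}$. For a single molecule, Girsanov's formula and the Cauchy–Schwarz inequality give

$$\mathbb E(u_i^0)^2\ge e^{-\int_0^\tau f_i^2\,dt/2\gamma T}\langle|u|\rangle_{b_i}^2 .$$

Also $\langle|u|\rangle_b\ge\langle|u|\rangle_0$, since the field weights $|u|$ by the increasing factor $\cosh(bu/T)$. Thus $\bar P^0\ge c\sqrt N$, and (B6) gives $\bar P\ge c\sqrt N$ for small $\phi$. Since $|P-\bar P|\le|Q-\mathbb EQ|/\bar P$, both systems satisfy

$$
\|P-\bar P\|_{L^{p_2}}\le C . \tag{B9}
$$

Finally, use the identity

$$
(\bar P+\bar P^0)(P-P^0)=Q-Q^0-(P-P^0)\big[(P-\bar P)+(P^0-\bar P^0)\big].
$$

Because $|P-P^0|\le|d|$, (B6) and (B9) bound the last product by $C\kappa\sqrt N$ in $L^2$. With (B8), this proves the first inequality in (7). The second follows from the first and (B9) after integrating (3) by parts. ∎

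## APPENDIX C: PROOF OF THEOREM 2

We first find the empirical law of the fields, following the usual Lorentzian calculation [8,9]. Use $\rho^{-1/3}$ as the unit of length. The terms of $h_i$ beyond distance $M$ have variance $O(M^{-3})$, as in Appendix A. An erased molecule lies within distance $M$ with probability $O(M^3\phi)$.

The truncated field at a tagged molecule therefore converges to a Poisson sum over a ball. The truncated fields at two tagged molecules become independent, so their empirical law converges in probability. As $M\to\infty$, the logarithm of its characteristic function tends to

$$
-\int d^3r\,\overline{\,1-\cos(kK\rho x_0\zeta/r^3)\,}=-\frac{4\pi}3\,\frac\pi2\,\bar\zeta K\rho x_0|k|=-\Gamma|k| .
$$

By (A5), the $b_i$ have the same limiting empirical law.

In the control system, $N^{-1}\mathbb EQ^0(t)$ and $N^{-1}\operatorname{Cov}[Q^0(t),Q^0(s)]$ are averages of single-molecule quantities. These quantities are continuous in $b_i$, and step 1 bounds them by $C(1+m_i^2)$. Since $p_1>2$, (A5) gives uniform integrability. The offsets are independent of the $b_i$, so the averages converge to the brackets in (8).

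Next write

$$
P^0-\bar P^0=\frac{Q^0-\mathbb EQ^0}{2\bar P^0}-\frac{(P^0-\bar P^0)^2}{2\bar P^0}.
$$

By (B9), the last term is $O(N^{-1/2})$ in $L^1$. The other two terms are bounded in $L^{p_2}$, so the last one is too. Since $p_2>2$, it tends to zero in $L^2$. This proves (8) for $P^0$, and Theorem 1 transfers it to $P$, because $\eta$ is arbitrary.

The covariances are uniformly bounded by (B9). Integration by parts in (3) then gives convergence of $S$. Without pump the single-molecule process is stationary, and $d(u^2)/dt=2uv$ gives (9). ∎
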